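# Lagrangian spheres in Milnor fibres of T-singularities, without neck stretching

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of Buck's classification of Lagrangian spheres in the Milnor fibre $B_{d,p,q}$ of the singularity $\frac1{dp^2}(1,dpq-1)$. Up to Hamiltonian isotopy, these spheres form one orbit of the group generated by the standard Dehn twists and the monodromy $\tau_{p,q}$. We make the given sphere holomorphic for an explicit almost complex structure which the symplectic form tames away from the sphere. This produces a symplectic $(-1)$-sphere meeting it once. Shrinking the $(-1)$-spheres then deforms the Lagrangian into one invariant under a circle action, which is necessarily a matching cycle. Only closed holomorphic spheres appear, and no earlier classification of Lagrangian spheres is assumed.

## 1 Introduction

This paper concerns Lagrangian spheres in the following symplectic $4$-manifolds. Fix $d\ge1$ and coprime integers $p>q\ge1$, and put
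$$P(z)=\prod_{j=1}^d(z^p-j),\qquad W=\{(x,y,z)\in\mathbb C^3\mid xy=P(z)\}.$$
The group $\Gamma$ of $p$-th roots of unity acts freely on $W$ by $\zeta(x,y,z)=(\zeta x,\zeta^{-1}y,\zeta^qz)$. The quotient $B=B_{d,p,q}$ is the Milnor fibre of $\frac1{dp^2}(1,dpq-1)$. It carries the form $\omega_0$ induced from $\mathbb C^3$.

The function $w=z^p$ descends to $B$. A *matching path* is a smooth embedded arc $\gamma\subset\mathbb C^\times$ which meets $\{1,\dots,d\}$ exactly in its endpoints. Its *matching cycle* is the Lagrangian sphere
$$\Sigma_\gamma=\{w\in\gamma,\ |x|=|y|\}\subset B.$$
The *standard spheres* are $L_j=\Sigma_{[j,j+1]}$ for $1\le j<d$, and $\tau_j$ is the Dehn twist about $L_j$. Moving the point $1$ once around the origin gives a further compactly supported symplectomorphism $\tau_{p,q}$, the monodromy of $\frac1{p^2}(1,pq-1)$, recalled in Section 5. Let $G$ be the group generated by $\tau_1,\dots,\tau_{d-1}$ and $\tau_{p,q}$.

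**Theorem 1.1** (Buck [Buc]). *For every Lagrangian sphere $L\subset B_{d,p,q}$ there is $\tau\in G$ such that a compactly supported Hamiltonian isotopy takes $L$ to $\tau(L_1)$.*

Our contribution is a new proof.

### 1.1 Historical context

Hind classified Lagrangian spheres in $S^2\times S^2$ [Hin04] and in the $A_1$ and $A_2$ Milnor fibres [Hin12] by neck stretching. Li and Wu [LW] used the same technique to make symplectic spheres meet a Lagrangian sphere minimally. Wu [Wu] treated all $A_n$ Milnor fibres by combining their theorem with the $A_1$ case, the connectedness of certain spaces of ball packings, and Evans's work [Eva] on symplectomorphism groups.

Buck's proof of Theorem 1.1 compactifies $B$ and constructs Lefschetz fibrations from moduli spaces of curves. It analyses their limits under neck stretching using the intersection theory of punctured curves, and then applies Hind's theorem. More recently, Adaloglou, Bargalló i Gómez and Hauber [ABH] classified Lagrangian pinwheels in $B_{1,p,q}$, again with neck stretching.

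We use none of these classification results, but several ideas come from this literature.

- The blow-up model of Section 2 and the isotopy of its exceptional spheres follow [Eva]. Wu [Wu] also works in this model and shrinks exceptional spheres, in the manner of McDuff [McD].
- Proposition 3.2 is an equivariant instance of the minimal intersection theorem of [LW], with a different proof.
- Making a Lagrangian surface symplectic by perturbing the form is an idea found in [EP] and [Gom]. Lemma 3.1 refines it so that the resulting curves are symplectic for the *unperturbed* form. We do not know a reference for this refinement.
- Lemma 4.1 is a standard argument in the style of [EG], and Lemma A.1 is a version of [Gom, Lemma 2.3].
- The final passage from matching paths to $G$ follows [Buc, §5].

### 1.2 Outline of the proof

The circle acts on $W$ and $B$ by $(e^{it}x,e^{-it}y,z)$. Throughout, *invariant* and *equivariant* refer to this action unless $\Gamma$ is named. Invariant Lagrangian spheres are matching cycles, so the aim is to make $L$ invariant.

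In Section 2 we write $W=M\setminus S$, where $M$ is a blow-up of $\mathbb C^2$ and $S$ is the proper transform of a line. The exceptional spheres of $M$ have minimal area, so they never bubble and are unique up to isotopy.

In Section 3 we make the lifts of $L$ holomorphic and find an exceptional sphere meeting a chosen lift $\tilde L$ once. A neighbourhood of their union is standard. As a result, $\tilde L$ is the image of an invariant sphere under a locally defined symplectic embedding $h$. After an isotopy, $h$ is equivariant near $S$ and near the exceptional spheres.

In Section 4 we shrink the exceptional spheres by an explicit family of Kähler forms. The invariant sphere is drawn into the region where $h$ is equivariant, so its image becomes invariant. Section 5 completes the proof, and Appendix A proves three local lemmas.

## 2 A partial compactification and its exceptional spheres

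This section characterises matching cycles by their symmetry, constructs $M$, and proves that its exceptional spheres are unique up to isotopy.

### 2.1 Invariant Lagrangian spheres

Write $dd^c=\frac i2\partial\bar\partial$ and $r=|x|^2+|y|^2+|z|^2$, so that $\omega_0=dd^cr$. Let $\mathcal R$ be the set of roots of $P$. The group $\Gamma$ acts freely on $\mathcal R$ through its action on $z$, and we denote this action by $c\mapsto\zeta c$. The fixed points of the circle in $W$ are the points $(0,0,c)$ with $c\in\mathcal R$.

If $\varphi$ is an invariant strictly plurisubharmonic function on $W$, then
$$\mu_\varphi=\frac12\frac{d}{dt}\Big|_{t=0}\varphi(e^tx,e^{-t}y,z)\tag{2.1}$$
is a constant multiple of a moment map for $dd^c\varphi$. Away from the fixed points it has positive derivative along the flow $(e^tx,e^{-t}y,z)$. Every invariant surface in $\{\mu_\varphi=0\}$ is Lagrangian. For $\varphi=r$ we have $\mu_r=|x|^2-|y|^2$.

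Near a fixed point, $(x,y)$ are coordinates on $W$ and $P(z)=xy$ is a coordinate on the $z$-plane. A smooth arc leaving the root has the form $P=\varrho e^{i\alpha(\varrho)}$ with $\varrho\ge0$. For $s>0$, the part of $\{|x|^2=s|y|^2\}$ above it is the smooth disc
$$y=s^{-1/2}\,e^{i\alpha(s^{-1/2}|x|^2)}\,\bar x.\tag{2.2}$$
Taking $s=1$ shows that matching cycles are smooth, and that isotopic paths give Lagrangian isotopic cycles.

**Lemma 2.1.** *Every invariant Lagrangian sphere in $(B,\omega_0)$ is a matching cycle.*

*Proof.* Let $\Lambda\subset W$ be a lift. It is invariant and Lagrangian, so $\mu_r$ is constant on it. The circle acts non-trivially on the sphere $\Lambda$, so it has two fixed points there, and the constant is $0$. The coordinate $z$ identifies $\{\mu_r=0\}/S^1$ with $\mathbb C$. Hence $\Lambda$ is the part of $\{\mu_r=0\}$ above an embedded arc between two roots, and this arc is smooth in its interior.

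At a fixed point, the tangent plane of $\Lambda$ is invariant and Lagrangian, hence transverse to the $y$-axis. So $\Lambda$ is locally a graph $y=f(|x|^2)\bar x$ with $f$ smooth and $|f|=1$. The arc is therefore smooth at its ends too.

Finally, the $\Gamma$-translates of $\Lambda$ are disjoint, and so are those of the arc. Thus the arc misses $0$ and projects to a matching path. ∎

### 2.2 Construction of the partial compactification

Let $M$ be the closure of $W$ in $\mathbb C\times\mathbb{CP}^1\times\mathbb C$, with complex structure $J_0$. The map $(x,z):M\to\mathbb C^2$ is the blow-up at the points $(0,c)$ for $c\in\mathcal R$. Put
$$S=M\setminus W=\{y=\infty\},\qquad E_c=\{x=0,\ z=c\}.$$
The classes $[E_c]$ form a basis of $H_2(M;\mathbb Z)$, with
$$E_c\cdot E_{c'}=-\delta_{cc'},\qquad c_1(E_c)=E_c\cdot S=1.$$
Both group actions extend to $M$. With $u=1/y$, the pair $(u,z)$ gives coordinates near $S=\{u=0\}$. In them $x=P(z)u$, and the circle rotates $u$.

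From now on, fix a Lagrangian sphere $L\subset B$. Choose $\ell>1$ with $|y|^2<\ell-1$ on $L$. Choose a smooth function $m:[0,\infty)\to[0,\ell)$ such that
$$m'>0,\qquad m(t)=t\ \text{ for } t\le\ell-1,\qquad m(t)=\ell-1/t\ \text{ for large } t.$$
Define $\phi$ by $t\phi'(t)=m(t)$ and $\phi(0)=0$, and set
$$\varphi_1=|x|^2+\phi(|y|^2)+|z|^2,\qquad \omega=dd^c\varphi_1,\qquad \mu=\mu_{\varphi_1}=|x|^2-m(|y|^2).$$
The form $dd^c\phi(|y|^2)$ extends to an area form on $\mathbb{CP}^1$ of total area $\pi\ell$. Hence $\omega$ extends to a Kähler form on $M$ with $\omega(E_c)=\pi\ell$, and $\mu$ extends smoothly. Near $L$ we have $\varphi_1=r$. At points of $S$,
$$\omega=(1+|P(z)|^2)\,dd^c|u|^2+dd^c|z|^2.\tag{2.3}$$

**Definition 2.2.**

1. An embedded symplectic sphere in $M$ is *adapted* if it meets $S$ transversely in exactly one point and is invariant near that point.
2. A symplectic embedding $h$ into $M$, defined near a compact set $Z\subset M$, is *adapted* if $h^{-1}(S)=S$ near $Z$ and $h$ is equivariant near $Z\cap S$.
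3. An *adapted isotopy* is the flow of compactly supported $\Gamma$-invariant Hamiltonians on $M$ which are invariant near $S$.

In families, these neighbourhoods are taken uniform. By (2.3), an adapted sphere meets $S$ positively. An adapted isotopy consists of adapted maps. It commutes with $\Gamma$ and preserves $S$, so it descends to a symplectic isotopy of $(B,\omega)$.

### 2.3 Exceptional spheres

We use three standard facts about curves in an almost complex $4$-manifold [MS, Theorems 2.6.3, 2.6.4, 5.3.1 and Lemma 3.3.3].

- **Positivity and adjunction.** Each intersection of distinct simple curves contributes at least $1$ to their intersection number, with equality exactly when it is transverse. A simple sphere of class $A$ satisfies $A^2\ge c_1(A)-2$, with equality exactly when it is embedded.
- **Automatic regularity.** An embedded holomorphic sphere of square $-1$ is Fredholm regular.
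- **Gromov compactness.** Suppose that $J_\nu\to J$ smoothly and that one symplectic form tames them all. Then $J_\nu$-spheres in a fixed class and a fixed compact set subconverge to a stable $J$-curve in that class.

All our almost complex structures equal $J_0$ outside a compact subset of $W$. The maximum principle for the proper function $|x|^2+|z|^2$ then confines closed curves to a compact subset of $M$.

Let $\mathcal J$ be the space of $\Gamma$-invariant $\omega$-tame structures of this kind. It is path connected, because the space of tame complex structures on a symplectic vector space is contractible.

**Lemma 2.3.** *For $J\in\mathcal J$ and $c\in\mathcal R$ there is a unique $J$-sphere $E_c^J$ in the class $[E_c]$. These spheres are embedded and disjoint, meet $S$ once transversely and positively, and satisfy $\zeta E_c^J=E_{\zeta c}^J$. They vary smoothly along smooth paths in $\mathcal J$.*

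*Proof.* Every class has area in $\pi\ell\mathbb Z$. So a stable curve of class $[E_c]$ is a single simple sphere. It is embedded by adjunction, hence regular, and it is unique because its square is negative.

The moduli space over a path from $J_0$ to $J$ is therefore compact, and it maps injectively to the path by a local diffeomorphism. It contains $E_c$, so this map is onto. The remaining claims follow from positivity and uniqueness. ∎

A *system* is a family $(C_c)_{c\in\mathcal R}$ of disjoint adapted spheres with $[C_c]=[E_c]$ and $\zeta C_c=C_{\zeta c}$.

**Corollary 2.4.** *Every system is carried to $(E_c)$ by an adapted isotopy.*

*Proof.* We apply the lemmas of Appendix A to one sphere in each $\Gamma$-orbit and translate the result. By Lemmata A.1 and A.3(1), we may assume that each $C_c$ lies in a fibre of $z$ near $S$. It is then $J_0$-holomorphic there, so some $J_1\in\mathcal J$ makes every $C_c$ holomorphic.

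Join $J_0$ to $J_1$ in $\mathcal J$. Lemma A.1 turns the spheres $E_c^{J_t}$ into a path of systems from $(E_c)$ to $(C_c)$. Lemma A.3(1) realises this path by an adapted isotopy. ∎

## 3 Constructing a neighbourhood adapted to a Lagrangian sphere

The goal of this section is Proposition 3.3, which compares a lift of $L$ with an invariant sphere.

Orient $L$, choose a lift $\tilde L\subset W$, and write $\Lambda$ for the union of its $p$ disjoint translates. Since $\tilde L$ has square $-2$ and area $0$,
$$[\tilde L]=[E_a]-[E_b]$$
for two distinct roots $a,b$. These lie in different $\Gamma$-orbits, since $b=\zeta a$ would give $\tilde L\cdot\zeta\tilde L>0$. In particular $d\ge2$.

### 3.1 An almost complex structure for which $L$ is holomorphic

**Lemma 3.1.** *There is a $\Gamma$-invariant almost complex structure $J$ on $M$ with the following properties.*

1. *The oriented surface $\Lambda$ is $J$-holomorphic.*
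2. *For every vector $v\neq0$ we have $\omega(v,Jv)\ge0$, with equality exactly when $v\in T\Lambda$.*
3. *$J$ is a smooth limit of structures $J_\nu\in\mathcal J$, all equal to $J_0$ outside one compact subset of $W$.*
4. *Some symplectic form tames $J$, and also $J_\nu$ for large $\nu$.*

*Proof.* Identify a neighbourhood of $L$ in $B$ with a neighbourhood of the zero section in $T^*L$. Choose a metric on $L$, and let $I$ be the positive rotation of $TL$ through a right angle. The Levi-Civita connection splits each tangent space of $T^*L$ into horizontal and vertical copies of a tangent space of $L$, in such a way that
$$\omega\big((v_1,v_2),(v_1',v_2')\big)=\langle v_1,v_2'\rangle-\langle v_2,v_1'\rangle.$$
For a function $\kappa$ with values in $[0,1)$, put
$$J^\kappa(v_1,v_2)=\big(\sqrt{1-\kappa}\,Iv_1-v_2,\ \ \kappa v_1-\sqrt{1-\kappa}\,Iv_2\big).$$
Since $I^2=-1$ and $I$ is skew, direct calculation gives
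$$(J^\kappa)^2=-1,\qquad \omega(v,J^\kappa v)=\kappa|v_1|^2+|v_2|^2.$$

Take $\kappa$ to be the squared length of the covector. Then $J^\kappa$ restricts to $I$ on $TL$ and is tame away from $L$. Extend it from a small neighbourhood of $L$ to a structure on $B$ which is tame away from $L$ and equals $J_0$ outside a compact set. Its lift $J$ satisfies (1) and (2).

For (3), replace $\kappa$ by $\kappa+\beta/\nu$. Here $\beta\ge0$ is a bump function which is positive on $L$ and supported in the small neighbourhood.

For (4), recall that each component of $\Lambda$ has non-zero square. A multiple of its Thom form, corrected by an exact form, therefore restricts to a positive area form on it. So there is a closed compactly supported $2$-form $\eta$ which is positive on $\Lambda$.

Consider the compact set of unit vectors over the support of $\eta$. On it, $\omega(v,Jv)$ is non-negative, and $\eta(v,Jv)$ is positive wherever $\omega(v,Jv)$ vanishes. Hence $\omega+\epsilon\eta$ tames $J$ for small $\epsilon>0$, and in particular it is symplectic. Taming is an open condition, so this form tames $J_\nu$ for large $\nu$. ∎

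### 3.2 Exceptional spheres meeting $L$ minimally

**Proposition 3.2.** *There are disjoint adapted spheres $C_c$, for $c\in\mathcal R\setminus\Gamma a$, with $[C_c]=[E_c]$ and $\zeta C_c=C_{\zeta c}$. The sphere $C_b$ meets $\tilde L$ transversely in one point, and the others are disjoint from $\tilde L$.*

*Proof.* Fix $c\notin\Gamma a$, so that $E_c\cdot\zeta\tilde L\in\{0,1\}$ for all $\zeta$. By Lemma 3.1(3) and (4), the spheres $E_c^{J_\nu}$ subconverge to a stable $J$-curve.

By Lemma 3.1(2), the $\omega$-areas of its components are non-negative, and a non-constant component of area zero covers a component of $\Lambda$. The areas are multiples of $\pi\ell$ and add up to $\pi\ell$. So exactly one component has positive area. It is simple, and its class is
$$A=[E_c]-\sum_\zeta k_\zeta[\zeta\tilde L],\qquad k_\zeta\ge0.$$
We have $c_1(A)=1$, so adjunction gives
$$-1\le A^2=-1-2\sum_\zeta k_\zeta\,(E_c\cdot\zeta\tilde L)-2\sum_\zeta k_\zeta^2.$$
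Thus every $k_\zeta$ vanishes, and the component is an embedded $J$-sphere $C_c$ of class $[E_c]$.

Its square is negative, so it is unique, and hence $\zeta C_c=C_{\zeta c}$. Both $\Lambda$ and $S$ are $J$-holomorphic. Positivity now gives the disjointness and the stated intersections with $\tilde L$. It also shows that $C_c$ meets $S$ once, transversely and positively.

Since $C_c$ is transverse to $\Lambda$, Lemma 3.1(2) shows that it is $\omega$-symplectic. Finally, Lemma A.1 makes the spheres adapted without changing them near $\Lambda$. ∎

### 3.3 The local model

Choose a smooth embedded arc $\gamma$ in the $z$-plane from $a$ to $b$ which contains no other root. In $M$, put
$$K=\{z\in\gamma,\ \mu\le0\},\qquad \Sigma=\{z\in\gamma,\ \mu=0\}.$$
The set $K$ is compact. Its fibres over $a$ and $b$ are $E_a$ and $E_b$, and
$$K\cap\{x=0\}=E_a\cup E_b\cup(K\cap S).\tag{3.1}$$

The set $\Sigma$ has one circle over each interior point of $\gamma$, and near its two fixed points it is given by (2.2) with $s=1$. So it is an invariant $\omega$-Lagrangian sphere. It meets each of $E_a,E_b$ once transversely, misses the other $E_c$, and has area zero. We may therefore orient it so that $[\Sigma]=[E_a]-[E_b]$.

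**Proposition 3.3.** *After moving $\tilde L$ by an adapted isotopy, there is an adapted map $h$, defined near $K$, such that:*

1. *$h(\Sigma)=\tilde L$;*
2. *$h$ is the identity near $E_a\cup E_b$;*
3. *$h(K)$ is disjoint from its non-trivial $\Gamma$-translates and from every $E_c$ with $c\neq a,b$.*

*Proof.* **Step 1: a map near $\Sigma\cup E_b$.** A transverse intersection of a symplectic surface with a Lagrangian surface has a unique local model. To see this, take Darboux coordinates $(\xi_1,\xi_2)\in\mathbb C^2$ in which the symplectic surface is $\{\xi_2=0\}$. The Lagrangian is transverse to this plane, hence also to its symplectic complement. It is therefore the graph of an area-reversing local diffeomorphism. An area-preserving change of $\xi_2$ makes it $\{\xi_2=\bar\xi_1\}$.

So there is a symplectic germ at the point $\Sigma\cap E_b$ taking $\Sigma$ to $\tilde L$ and $E_b$ to $C_b$. We extend its $1$-jet along each sphere.

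- Along $\Sigma$, extend the germ to a diffeomorphism $\Sigma\to\tilde L$. Choose Lagrangian complements to $T\Sigma$ and $T\tilde L$ which correspond near the intersection point. These complements are cotangent bundles, so the diffeomorphism determines a symplectic bundle isomorphism.
- Along $E_b$, the spheres $E_b$ and $C_b$ have equal areas and are invariant discs near $S$. So the germ extends to an area-preserving diffeomorphism $E_b\to C_b$ which is equivariant near $S$. Both symplectic normal bundles have degree $-1$, so this lifts to an isomorphism between them. Adjust the lift over two small discs, so that it agrees with the germ at the intersection point and is equivariant near $S$.

Apply Lemma A.2 to each sphere, keeping the germ. We obtain an adapted map $g$ near $\Sigma\cup E_b$ with $g(\Sigma)=\tilde L$ and $g(E_b)=C_b$. Since $\Sigma\cdot E_b=1=\tilde L\cdot C_b$, we have $g_*[\Sigma]=[\tilde L]=[\Sigma]$.

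Restrict $g$ to a small regular neighbourhood $U$ of $\Sigma\cup E_b$. Then $g$ is equivariant near $U\cap S$, and it induces the same map $H_2(U)\to H_2(M)$ as the inclusion. By Proposition 3.2, we can also ensure that $g(U)$ misses its non-trivial translates and the spheres $C_c$ with $c\ne b$.

**Step 2: squeezing $K$ into $U$.** Choose $\delta>0$ with $K\cap\{\mu\ge-\delta\}\subset U$. Let $\beta\ge0$ be a function equal to $1$ on $(-\infty,-\delta]$ and to $0$ on $[-\delta/2,\infty)$. Let $f$ be a compactly supported function on the $z$-plane which vanishes on $\gamma$. Choose it so that its Hamiltonian vector field vanishes at $b$, and is non-zero and directed towards $b$ along the rest of $\gamma$.

The Hamiltonian $H=\beta(\mu)f(z)$ is invariant and compactly supported. Its flow is therefore equivariant and preserves $\mu$ and $S$. It fixes $\Sigma\cup E_b$.

On $K$ we have $X_H=\beta(\mu)X_{f\circ z}$. Where $\mu<0$, the map $z$ is a holomorphic submersion, so $X_{f\circ z}$ projects to a positive multiple of $X_f$. Hence the forward flow maps $K$ into itself and pushes the compact set $K\cap\{\mu\le-\delta\}$ uniformly towards $E_b$. The rest of $K$ stays in $K\cap\{\mu\ge-\delta\}$. So the flow at a large time is a map $\theta$ with $\theta(K)\subset U$.

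Put $h=g\circ\theta$. This map is adapted near $K$ and satisfies $h(\Sigma)=\tilde L$, $h(E_b)=C_b$ and $[h(E_a)]=[E_a]$.

**Step 3: standardising the exceptional spheres.** Define $C_{\zeta a}=\zeta h(E_a)$. Together with the spheres of Proposition 3.2, these form a system. The set $h(K)$ misses its non-trivial translates and every $C_c$ with $c\ne a,b$.

Compose $h$ with the adapted isotopy of Corollary 2.4, moving $\tilde L$ along with it. Now (1) and (3) hold, and $h$ preserves $E_a$ and $E_b$. Apply Lemma A.3(2) at $E_a$ and at $E_b$, which lie in different $\Gamma$-orbits, and compose $h$ with the inverses of the resulting maps. This achieves (2) and retains (1) and (3). ∎

## 4 Isotopy to a matching cycle

We now deform the Kähler form and the sphere together until the sphere is invariant. We first check that such a deformation gives an isotopy for the original form.

### 4.1 Changing the Kähler form

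**Lemma 4.1.** *Let $(\varphi^t,\Lambda^t)$, for $t\in[0,1]$, be a piecewise smooth path. Here $\varphi^t$ is an invariant strictly plurisubharmonic function on $B$, and $\Lambda^t\subset B$ is an embedded sphere which is Lagrangian for $dd^c\varphi^t$. Suppose that $\varphi^0=r$ and that $\Lambda^1$ is invariant. Then $\Lambda^0$ is Lagrangian isotopic in $(B,\omega_0)$ to an invariant sphere.*

*Proof.* Choose $r_0$ so that every $\Lambda^t$ lies in $\{r<r_0\}$. Let $\beta$ be a cut-off function equal to $1$ on $(-\infty,r_0+1]$ and to $0$ on $[r_0+2,\infty)$. Let $F$ be a convex function which vanishes on $(-\infty,r_0]$ and has slope $1$ on $[r_0+1,\infty)$.

For large $C$, the functions
$$\hat\varphi^t=\beta(r)\varphi^t+CF(r)$$
are all strictly plurisubharmonic. They equal $\varphi^t$ near the spheres, and they equal $Cr$ plus a constant outside a compact set. Precede this path by the straight segment from $Cr$ to $\hat\varphi^0$. Along that segment the forms are multiples of $\omega_0$ near $\Lambda^0$, so we keep the sphere fixed.

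On the extended path, the primitives $d^c(\partial_t\hat\varphi^t)$ are invariant and compactly supported. Moser's argument gives an equivariant isotopy $f_t$, starting at the identity, with $f_t^*(C\omega_0)=dd^c\hat\varphi^t$. The spheres $f_t(\Lambda^t)$ form the required isotopy. ∎

### 4.2 Shrinking the exceptional spheres

**Theorem 4.2.** *The sphere $L$ is Lagrangian isotopic in $(B,\omega_0)$ to a matching cycle.*

*Proof.* By Lemmata 2.1 and 4.1, it is enough to join $(r,L)$ to a pair whose sphere is invariant. First interpolate linearly from $r$ to $\varphi_1$, keeping $L$ fixed. Next move $L$ by the adapted isotopy of Proposition 3.3. We reach the pair formed by $\varphi_1$ and the projection of $h(\Sigma)$ to $B$.

Consider the function
$$\psi=\ell\log|x|^2+\phi(|y|^2).$$
It is smooth and plurisubharmonic on $W\setminus\bigcup E_c$. Moreover,
$$\psi-\ell\log\big(|x|^2+|P(z)|^2\big)=\phi(|y|^2)-\ell\log(1+|y|^2)$$
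is bounded. So for large $T$, the closure $N$ of $\{\psi\le-T\}$ in $M$ is a disjoint union of arbitrarily small neighbourhoods $N_c$ of the spheres $E_c$. Fix $T$ so large that $h$ is the identity near $N_a\cup N_b$ and the other $N_c$ miss $K\cup h(K)$.

Let $\chi$ be a smooth convex non-decreasing function which is constant near $-\infty$ and equals the identity on $[-T,\infty)$. For $s\in(0,1]$, define
$$\varphi_s=|x|^2+s\,\phi(|y|^2)+|z|^2+(1-s)\chi(\psi),\qquad\omega_s=dd^c\varphi_s.$$
These functions are smooth and strictly plurisubharmonic on $W$, and invariant under both groups.

Outside $N$ we have $\varphi_s-\varphi_1=(1-s)\ell\log|x|^2$, which is pluriharmonic, so $\omega_s=\omega$ there. If a point of $K$ is not in $N_a\cup N_b$, then neither it nor its image under the injective map $h$ is in $N$. Consequently
$$h^*\omega_s=\omega_s\quad\text{at every point of }K\cap W.\tag{4.1}$$

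Writing $m=m(|y|^2)$, formula (2.1) gives
$$\mu_s:=\mu_{\varphi_s}=|x|^2-sm+(1-s)\chi'(\psi)(\ell-m).$$
Put $\Sigma_s=\{z\in\gamma,\ \mu_s=0\}\subset W$, so that $\Sigma_1=\Sigma$.

On a smooth fibre of $z$, the function $\mu_s$ increases from $-s\ell$ to $\infty$ as $|x|$ increases, with positive derivative. It therefore vanishes transversely on one circle. On a singular fibre it vanishes only at the fixed point. Near that point $\mu_s=|x|^2-s|y|^2$, so $\Sigma_s$ is given by (2.2). Hence $\Sigma_s$ is a smooth family of invariant $\omega_s$-Lagrangian spheres.

The last term of $\mu_s$ is non-negative, so $|x|^2\le sm$ on $\Sigma_s$. This implies
$$\Sigma_s\subset K\cap\{|x|^2\le s\ell\}.\tag{4.2}$$
By (4.1), $h(\Sigma_s)\subset W$ is an $\omega_s$-Lagrangian sphere. By Proposition 3.3(3), it projects to an embedded sphere in $B$.

As $s\to0$, the compact sets on the right of (4.2) decrease to the set (3.1). The map $h$ is equivariant near that set: it is the identity near $E_a\cup E_b$, and it is adapted. Therefore $h(\Sigma_s)$ is invariant for small $s$. Decreasing $s$ from $1$ to such a value completes the path. ∎

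**Remark 4.3.** Sections 2–4 also apply when $\Gamma$ is trivial, if matching paths are allowed to pass through $0$. They then reprove the classifications of Hind and Wu for $T^*S^2$ and the $A_n$ Milnor fibres.

## 5 Annular braids and symplectomorphisms

It remains to show that all matching cycles lie in one $G$-orbit. We write $\simeq$ for Lagrangian isotopy.

### 5.1 The action on matching paths

Let $\mathrm{Br}$ be the fundamental group of the space of $d$ unordered points in $\mathbb C^\times$, based at $\{1,\dots,d\}$. It is generated by the half-twists $\sigma_j$ along $[j,j+1]$ and the loop $\rho$ which moves $1$ once around the unit circle [KP].

This group acts on isotopy classes of matching paths by dragging them, and the action is transitive. Indeed, slide one endpoint of a given path along it until the path is a short straight segment. Then move this segment to $[1,2]$ and the remaining points to $3,\dots,d$.

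We recall the definition of $\tau_{p,q}$ from [Buc, §5.2]. Consider the surfaces
$$B^\lambda=\Big\{xy=(z^p-\lambda)\prod_{j=2}^d(z^p-j)\Big\}\Big/\Gamma,\qquad|\lambda|\le1.$$
Here $B^1=B$, and $B^0$ has a singular point of type $\frac1{p^2}(1,pq-1)$. Cut off the dependence on $\lambda$ near infinity, as in [Sei00, §4c]. Then $\tau_{p,q}$ is symplectic parallel transport around $|\lambda|=1$. The cut-off is made far from the roots, and we take it to leave the family unchanged near the compact set $\{|x|=|y|,\ |w|\le d+1\}$. We use no other property of it.

**Lemma 5.1.** *For every matching path $\gamma$, we have $\tau_j(\Sigma_\gamma)\simeq\Sigma_{\sigma_j\gamma}$ and $\tau_{p,q}(\Sigma_\gamma)\simeq\Sigma_{\rho\gamma}$.*

*Proof.* The first relation is standard [Sei08, §16h], and it can be seen directly here. Use an equivariant Weinstein neighbourhood of $L_j$. The model Dehn twist commutes with rotations of $S^2$, so $\tau_j$ acts on $\{\mu_r=0\}/S^1$, which is the $w$-plane.

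In $T^*S^2$, this quotient is the cotangent bundle of a great circle through the poles, divided by the rotation through $\pi$. The model twist restricts to the Dehn twist of this cylinder, which descends to a half-twist. We fix the sign of $\sigma_j$ accordingly.

For the second relation, isotope $\gamma$ into $\{|w|<d+1\}$ and drag it along $\rho$. This gives matching paths $\gamma_t$ for $B^{\exp(2\pi it)}$, with $\gamma_0=\gamma$ and $\gamma_1=\rho\gamma$. Their matching cycles lie where the family was not cut off. Transport the cycle over $\gamma_t$ along the remainder of the loop, from time $t$ to time $1$. The result is a Lagrangian isotopy in $B$ from $\tau_{p,q}(\Sigma_\gamma)$ to $\Sigma_{\rho\gamma}$. ∎

### 5.2 Proof of the main theorem

*Proof of Theorem 1.1.* By Theorem 4.2, $L\simeq\Sigma_\gamma$ for some matching path $\gamma$. By transitivity, $\gamma$ is isotopic to the image of $[1,2]$ under a word in $\sigma_1,\dots,\sigma_{d-1}$ and $\rho$. Let $\tau\in G$ be the same word in $\tau_1,\dots,\tau_{d-1}$ and $\tau_{p,q}$. Lemma 5.1 gives $L\simeq\tau(L_1)$.

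Since $H^1(S^2;\mathbb R)=0$, this Lagrangian isotopy is exact. It therefore extends to a compactly supported Hamiltonian isotopy. ∎

## Appendix A. Adapted spheres and adapted maps

The following are versions of standard local results which keep track of the circle action near $S$. Exponential maps are taken for the invariant Kähler metric on $M$.

**Lemma A.1.** *Let $C_t\subset M$, for $t\in[0,1]$, be a smooth family of embedded symplectic spheres, each meeting $S$ once, transversely and positively. There is a deformation $C_{t,\lambda}$ through such spheres, starting at $C_{t,0}=C_t$, such that $C_{t,1}$ lies in a fibre of $z$ near $S$. It changes $C_t$ only in an arbitrarily small neighbourhood of $C_t\cap S$. Adapted spheres stay adapted, and spheres already lying in a fibre near $S$ are unchanged.*

*Proof.* Near $S$, the sphere $C_t$ is a graph $z=f_t(u)$. Put $n_t=1+|P(f_t(0))|^2$. By (2.3), the hypotheses give $n_t+\det Df_t(0)>0$. Choose $\epsilon>0$ so that $n_t+(1+\epsilon)\det Df_t(0)>0$ for all $t$.

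Given $\delta>0$, choose a smooth function $k$ on $[0,\infty)$ which vanishes near $0$ and satisfies
$$0\le k'\le1+\epsilon,\qquad k(\varrho)\le\varrho,\qquad k(\varrho)=\varrho\ \text{ for }\varrho\ge\delta.$$
Set $R_\lambda(u)=(1-\lambda)u+\lambda k(|u|)u/|u|$. Then $\|DR_\lambda\|\le1+\epsilon$ and $0\le\det DR_\lambda\le1+\epsilon$.

Replace $f_t$ by $f_t\circ R_\lambda$. Over $|u|\le\delta$, the form $\omega$ restricts to the new graph as
$$\big(n_t+\det Df_t(0)\,\det DR_\lambda+O(\delta)\big)\,dd^c|u|^2,$$
which is positive for small $\delta$. The map $R_1$ vanishes near $0$, and each $R_\lambda$ commutes with rotations. The remaining claims follow. ∎

Let $Z$ be one of the spheres $E_c$, or an invariant Lagrangian sphere in $W$. An *adapted jet* along $Z$ consists of an embedding $e:Z\to M$ with $e^{-1}(S)=Z\cap S$, and a symplectic bundle isomorphism $A:TM|_Z\to e^*TM$ extending $de$. Both are required to be equivariant near $Z\cap S$.

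**Lemma A.2.** *Every adapted jet is the $1$-jet of an adapted map defined near $Z$. A symplectic extension already given near a point of $Z\setminus S$ can be kept. A smooth path of adapted jets extends to a smooth path of adapted maps, and adapted extensions given at its endpoints can be kept.*

*Proof.* For $\xi\in Z$ and $v$ normal to $Z$ at $\xi$, the smooth extensions of the jet are the maps
$$g(\exp_\xi v)=\exp_{e(\xi)}A\big(v+Q(\xi,v)\big),\qquad Q=O(|v|^2).$$
Obtain $Q$ by cutting off the prescribed term or, for a path, by interpolating linearly between the two prescribed terms. If nothing is prescribed, take $Q=0$. Then $g$ is an embedding near $Z$ and is equivariant near $Z\cap S$.

The closed form $g^*\omega-\omega$ vanishes at points of $Z$. The radial homotopy of the tubular neighbourhood gives a primitive $\alpha$ vanishing to second order along $Z$. This primitive is invariant near $Z\cap S$, and it is zero where the extension was prescribed. Moser's flow for the forms $\omega+t\,d\alpha$ has trivial $1$-jet along $Z$, and composing $g$ with it gives a symplectic map.

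All these choices depend smoothly on parameters. Near $Z\cap S$ the fixed locus is $S$, so equivariance shows that the preimage of $S$ is $S$ there. Near the rest of $Z$, both $S$ and its preimage are empty. ∎

**Lemma A.3.**

1. *Let $C_t$ be a smooth family of adapted spheres, each disjoint from its non-trivial $\Gamma$-translates. There is an adapted isotopy taking $C_0$ to $C_t$, whose Hamiltonian at time $t$ is supported arbitrarily close to $\Gamma C_t$.*
2. *Let $h$ be an adapted map near $E_c$ with $h(E_c)=E_c$. There is an adapted isotopy, supported arbitrarily close to $\Gamma E_c$, whose final map equals $h$ near $E_c$.*

*Proof.* (1) Regard the velocity of $C_t$ as a section $\nu_t$ of its symplectic normal bundle. For $v$ in that bundle, put
$$H_t(\exp v)=\beta(|v|)\,\omega(\nu_t,v),$$
where $\beta$ is a cut-off function of small support, equal to $1$ near $0$. With the convention $\iota_{X_H}\omega=dH$, we have $X_{H_t}=\nu_t$ along $C_t$. The function $H_t$ is invariant near $S$, because all the data defining it are. Sum its $\Gamma$-translates.

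(2) We first join the jet of $h$ to the identity through adapted jets preserving $E_c$. Such a jet consists of an area-preserving diffeomorphism of $E_c$ and a symplectic lift to the normal bundle.

Near the point $o=E_c\cap S$, the diffeomorphism has the form $u\mapsto e^{if(|u|^2)}u$. An equivariant isotopy makes it the identity near $o$. It is then isotopic to the identity relative to a neighbourhood of $o$, since the group of compactly supported area-preserving diffeomorphisms of a disc is connected (by [Sma] and Moser's argument). Lift these isotopies to the normal bundle using an invariant unitary connection.

We are left with a bundle automorphism covering the identity. Polar decomposition deforms it to a map $E_c\to U(1)$ which is invariant near $o$. This map has a logarithm because $E_c$ is simply connected, and the logarithm is also invariant near $o$. Scale it to zero.

Lemma A.2 now gives adapted maps $h_t$ from the identity to $h$, all preserving $E_c$. Their velocity field is Hamiltonian on a simply connected neighbourhood of $E_c$. It is invariant near $o$, so the derivative of its Hamiltonian along the circle action is constant there. This derivative vanishes at the fixed point $o$, so the Hamiltonian is invariant near $o$. Multiply it by an invariant cut-off function and sum the $\Gamma$-translates. ∎
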